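\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
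\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Power laws for discrete mean-field dynamics]{Power laws for convergence to equilibrium of mean-field dynamics on discrete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reversible mean-field systems of $N$ particles on a finite set, in which several particles may jump together and the limiting rates may vanish. Assuming only that the free energy is strongly convex, we prove that the spectral gap has exact order $N^{-\theta}$ for a rational number $\theta$. The exponent does not depend on the interaction potential. It is an invariant of the complex singularities of the detailed balance equations, and it need not be an integer. For each positive macroscopic initial state we also find the order of the logarithmic Sobolev constant and, up to a logarithm, of the rate of entropy decay. The proof turns convexity of the free energy into positive curvature of a line bundle, and the Poincar\'e inequality into a division problem for polynomials.
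\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the time that a large mean-field particle system on a finite state space needs to reach equilibrium. Such systems include mean-field spin models, zero-range and misanthrope processes, discrete versions of Kac's collision model, and stochastic chemical reaction networks. The basic question goes back to Kac. Is the rate of relaxation bounded below as the number of particles grows, and if not, how fast does it vanish?

Erbar, Fathi and Schlichting \cite{EFS} approached the long-time behavior of the limiting equation through curvature. Using the gradient flow structure of \cite{EFLS}, they showed that uniform convexity of the free energy along discrete transport geodesics gives exponential convergence. Their framework requires that particles jump one at a time, with rates that are irreducible at every macroscopic state, and their examples with more than two states are perturbative. We drop these restrictions and work with the particle system itself. Relaxation can then be slow even though the free energy is convex. We show that it always follows an exact power law, and we identify the exponent.

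\subsection{Setup and main results}
Let $\cX$ be a set with $d\ge2$ elements, $\cP(\cX)$ the set of probability vectors on it, and $\cP^*(\cX)$ the set of strictly positive ones. For a smooth function $U:\R^\cX\to\R$, put $H=\nabla U$ and define the free energy
\[
 \cF(\mu)=\sum_{x\in\cX}\mu_x\log\mu_x+U(\mu).
\]
The following is our only hypothesis, and it is in force throughout.
\begin{assumption}\label{ass}
For some $c>0$, the function $\cF(\mu)-c|\mu|^2$ is convex on $\cP(\cX)$.
\end{assumption}

A configuration is a vector of occupation numbers in $\Omega_N=\{n\in\NN_0^\cX:\sum_xn_x=N\}$. In multi-index notation, its Gibbs weight is
\[
 W_N(n)=\frac{N!}{n!}\,e^{-NU(n/N)}.
\]
Fix any finite list of \emph{moves} $(\alpha_i,\beta_i)$, $1\le i\le m$, where $\alpha_i\ne\beta_i$ belong to $\Omega_{k_i}$ for some $k_i\geq 1$. For $(\alpha,\beta)=(\alpha_i,\beta_i)$ or $(\beta_i,\alpha_i)$, a configuration $n\ge\alpha$ jumps to $n'=n-\alpha+\beta$ at rate
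\begin{equation}\label{e:rates}
 N^{1-k_i}\frac{n!}{(n-\alpha)!}\exp\Bigl(-\frac N2\bigl[U(n'/N)-U(n/N)\bigr]\Bigr).
\end{equation}
Each move is reversible with respect to $W_N$. The mean-field equation is
\begin{equation}\label{e:ode}
 \dot\mu=\sum_i(\beta_i-\alpha_i)\bigl(j_i^+(\mu)-j_i^-(\mu)\bigr),
\end{equation}
where $j_i^+=\mu^{\alpha_i}e^{(\alpha_i-\beta_i)\cdot H/2}$ and $j_i^-=\mu^{\beta_i}e^{(\beta_i-\alpha_i)\cdot H/2}$. If all $k_i=1$ and the moves connect $\cX$, this is a non-linear Markov chain in the sense of \cite{EFS}. We call $\mu$ an \emph{equilibrium} if $j_i^+(\mu)=j_i^-(\mu)$ for all $i$, and a \emph{boundary equilibrium} if in addition $\mu\notin\cP^*(\cX)$.

Let $\cC\subset\Omega_N$ be a communicating class with at least two elements. Let $\Pi\propto W_N$ be its stationary law and $\cE$ its Dirichlet form. The spectral gap, the logarithmic Sobolev constant and the modified logarithmic Sobolev constant are
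\[
 \lambda(\cC)=\inf_f\frac{\cE(f,f)}{\Var_\Pi f},\qquad
 \gamma(\cC)=\inf_f\frac{\cE(f,f)}{\Ent_\Pi f^2},\qquad
 \kappa(\cC)=\inf_{f>0}\frac{\cE(f,\log f)}{\Ent_\Pi f}.
\]
Thus $\kappa$ is the best exponential rate of decay of relative entropy. All three change by bounded factors when the weights and rates do. Our results therefore cover every reversible system whose weights and rates are comparable to $W_N$ and \eqref{e:rates}.

To describe the exponent, attach to the moves the binomials
\[
 p_i(z)=z^{\alpha_i}-z^{\beta_i},\qquad z\in\CC^\cX .
\]
Let $I$ be the ideal they generate, and let $\cZ$ be their common zero set in the projective space $\PP=\PP(\CC^\cX)$. We call $I$ \emph{smooth} at a point of $\cZ$ if it is locally generated there by holomorphic functions with independent differentials.

\begin{definition}[Division exponent]\label{def:s}
The division exponent is the least $s$ for which there are $r\in(0,1]$ and $C$ such that the following holds for all unit vectors $\zeta\in\CC^\cX$ and all $0<\eps\le1/C$. Let $B_\eps$ be the ball of radius $\eps$ around $\zeta$ in the affine hyperplane $\zeta+\zeta^\perp$. Every $f=\sum h_ip_i$ with $h_i$ holomorphic on $B_\eps$ can be written on $B_{r\eps}$ as $\sum a_ip_i$, with $a_i$ holomorphic and
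\[
 \sup_{B_{r\eps}}|a|\le C\eps^{-s}\sup_{B_\eps}|f| .
\]
\end{definition}

We write $\asymp$ for equality up to positive constant factors, for all large $N$.

\begin{theorem}[Universal power law]\label{thm:A}
For every list of moves, the division exponent $s$ exists and is a rational number $\ge1$. With $\theta=s-1$, for every $U$ satisfying Assumption~\ref{ass},
\[
 \min_{\cC\subset\Omega_N}\lambda(\cC)\asymp N^{-\theta}.
\]
If $I$ is smooth at every point of $\cZ$, then $\theta=0$. Otherwise $\theta\ge1$.
\end{theorem}

The worst class may correspond to extreme values of the conserved quantities. The second theorem fixes the macroscopic initial state, and it also treats entropy. Let $\LL$ be the lattice generated by the vectors $\beta_i-\alpha_i$, and $\LL_\R$ its real span. For $\mu\in\cP^*(\cX)$, the solution of \eqref{e:ode} started at $\mu$ stays in
\[
 \Gamma=(\mu+\LL_\R)\cap\cP(\cX).
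\]
Given $\delta>0$, let $\lambda_N,\gamma_N,\kappa_N$ be the minima of $\lambda,\gamma,\kappa$ over the classes that contain a configuration with $|n/N-\mu|\le\delta$.

\begin{theorem}[Relaxation from a given macroscopic state]\label{thm:B}
For every $\mu\in\cP^*(\cX)$ there is a rational number $\theta(\mu)\in[0,\theta]$ such that, for every sufficiently small fixed $\delta>0$, the following hold.
\begin{itemize}
\item[(i)] $\lambda_N\asymp N^{-\theta(\mu)}$.
\item[(ii)] If $\Gamma$ contains a boundary equilibrium, then
\[
 \gamma_N\asymp N^{-1-\theta(\mu)},\qquad cN^{-1-\theta(\mu)}\le\kappa_N\le CN^{-1-\theta(\mu)}\log N .
\]
\item[(iii)] If $\Gamma$ contains no boundary equilibrium, then $\theta(\mu)=0$ and $\gamma_N\asymp\kappa_N\asymp1$.
\end{itemize}
\end{theorem}

The number $1+\theta(\mu)$ is a localized division exponent, constructed in Section~\ref{s:gap}. The constants in both theorems depend on $\cX$, the moves and $U$, and in Theorem~\ref{thm:B} also on $\mu$ and $\delta$. We do not estimate them, and we do not decide whether the logarithm in (ii) is needed.

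\subsection{Examples}
For single-particle jumps on a connected graph, the $p_i$ are linear and case (iii) applies. This includes the Curie--Weiss model at every inverse temperature $\beta<1$. Its gap is exponentially small for $\beta>1$, so Assumption~\ref{ass} cannot simply be removed.

For the autocatalytic move $A+kB\rightleftharpoons(k+1)B$ one has $\lambda_N\asymp N^{1-k}$ and $\gamma_N\asymp N^{-k}$. For particles with energies in $\{0,4,5,6\}$ and the two energy-preserving collisions
\begin{equation}\label{e:456}
 (4,6)\rightleftharpoons(5,5),\qquad(0,6,6)\rightleftharpoons(4,4,4),
\end{equation}
we find $\theta=7/5$. Theorem~\ref{thm:B} also applies to the chemical master equation of every mass-conserving reaction network with detailed balance.

\subsection{Connection to the literature}
Bounds uniform in $N$ are known for many particular models. See \cite{CCL,Cap} for Kac's walk and other binary collision processes, \cite{HS,CMS} for zero-range processes, and \cite{MCCMS} for exchange dynamics on independent sets. For mean-field diffusions, uniform logarithmic Sobolev inequalities under convexity assumptions are proved in \cite{Wang,CNZ,BBD}, and the limit of the constant is identified in \cite{DGR}. There the noise is elliptic, and the slowing down studied here does not occur.

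For reaction networks, gradient structures are developed in \cite{MM}, and boundary equilibria are a known obstruction to entropy inequalities for the deterministic equations \cite{DFT}. For the stochastic model, \cite{ACFK} gives a path criterion for a positive gap, and \cite{FKY} proves that the boundary causes slow mixing in a class of networks. We know of no earlier result that gives the order in $N$ of the gap for arbitrary moves, even when $U=0$. Part (iii) of Theorem~\ref{thm:B} is the expected behavior in the non-degenerate case, and it is included to complete the classification.

Our tools come from several places. Moves are encoded by binomials as in Diaconis and Sturmfels \cite{DS}. The passage from a convex function on the simplex to a K\"ahler metric is that of Guillemin and Abreu \cite{Gui,Abr}, and norms of monomials in such metrics were studied by Song and Zelditch \cite{SZ}. Division in polynomial ideals with an unspecified polynomial loss is classical \cite[Section~7.6]{Hor}. Division theorems also enter the recent proofs of the Arveson--Douglas conjecture \cite{BD,DFT1,DFT2}. In particular, Ding, Fang and Tang rescale into compact families with a fixed Hilbert function, prove uniform local division there \cite[Theorem~C]{DFT1}, and combine it with curvature estimates \cite{DFT2}. Lemma~\ref{lem:local} and Proposition~\ref{prop:glue} are versions of that method, and we prove them in the form we need. What we add is the link with relaxation of particle systems, and matching upper and lower bounds for division by \emph{prescribed} generators in terms of a semialgebraic function. These bounds produce the rational exponent.

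\subsection*{Organization}
Section~\ref{s:setup} fixes notation and describes the communicating classes. Section~\ref{s:curv} constructs the curved bundles and rewrites the gap as a division constant. Section~\ref{s:div} determines the order of this constant. Section~\ref{s:cons} proves the two theorems, and Section~\ref{s:ex} treats the examples.

\section{Setup}\label{s:setup}

\subsection{Notation}
Constants $c,C>0$ may change from line to line. They never depend on $N$, on the scale $\eps$ or on a point of $\PP$. Let $S=\CC[z_x:x\in\cX]$, graded by degree. A subscript on a graded module denotes a homogeneous component. Put
\[
 \Phi=\bigoplus_{i=1}^mS(-k_i),\qquad p\cdot a=\sum_ip_ia_i\quad(a\in\Phi),\qquad\Syz=\{a\in\Phi:p\cdot a=0\}.
\]
Thus $\Phi_N=\bigoplus_iS_{N-k_i}$ and $I_N=p\cdot\Phi_N$. A polynomial in $S_N$ is \emph{supported in} $\Sigma\subset\Omega_N$ if it involves only monomials $z^n$ with $n\in\Sigma$. Points of $\PP$ are represented by unit vectors, and $\omega$ is the Fubini--Study form. For $G\in GL(\CC^\cX)$ we write $G^*f=f\circ G$, and we let $G^*$ act on each component of a vector and each factor of a tensor.

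\subsection{Equilibria and communicating classes}
Let $\mu\in\cP^*(\cX)$ and $\Gamma$ be as above. The function $\cF$ has a unique minimizer $\mu_*$ on $\Gamma$. It is positive, because at a boundary point the derivative of $\cF$ in the direction of $\mu$ is $-\infty$. For positive $\nu$ we have $\log(j_i^+/j_i^-)(\nu)=(\alpha_i-\beta_i)\cdot\nabla\cF(\nu)$. Hence $\mu_*$ is the only positive equilibrium in $\Gamma$. The compact sets
\[
 \Gamma_\delta=\{\nu\in\cP(\cX):\operatorname{dist}(\nu,\mu+\LL_\R)\le\delta\}
\]
decrease to $\Gamma$ as $\delta\to0$. Put $k_*=2\sum_ik_i$.

\begin{lemma}\label{lem:path}
Suppose that all entries of $n\in\Omega_N$ and of $y\in n+\LL_\R$ are at least $k_*$. Then the class of $n$ contains a point within distance $C$ of $y$. If $y\in n+\LL$, it contains $y$.
\end{lemma}
\begin{proof}
Write $y-n=\sum t_i(\beta_i-\alpha_i)$, with integers $t_i$ in the second case. Follow the path $n+\sum\lfloor\tau t_i\rfloor(\beta_i-\alpha_i)$, $0\le\tau\le1$, performing simultaneous steps one after another. Each entry stays within $\sum k_i$ of the corresponding entry on the segment from $n$ to $y$. So every step has positive rate.
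\end{proof}

Call a class, and each of its elements, \emph{bulk} if the class contains a configuration with all entries at least $k_*$. Adding a particle keeps every path admissible. Therefore the monomials $z^n$ with $n$ bulk span an ideal $\mathfrak a\subset S$. Let $\Sigma_N(\delta)$ be the union of the classes that enter Theorem~\ref{thm:B}. For small $\delta$ and large $N$, Lemma~\ref{lem:path} gives
\begin{equation}\label{e:sandwich}
 \{n\text{ bulk}:n/N\in\Gamma_{\delta/2}\}\subset\Sigma_N(\delta)\subset\{n\text{ bulk}:n/N\in\Gamma_\delta\}.
\end{equation}

\section{Curvature from convexity of the free energy}\label{s:curv}

\subsection{A K\"ahler metric attached to the free energy}
Define $\rho:\cP(\cX)\to\cP(\cX)$ by
\[
 \rho_x(\mu)=\frac{\mu_xe^{H_x(\mu)}}{Z(\mu)},\qquad Z(\mu)=\sum_y\mu_ye^{H_y(\mu)}.
\]
This map preserves supports, and $\mu$ is an equilibrium if and only if $p_i(\rho(\mu))=0$ for all $i$.

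\begin{lemma}\label{lem:kahler}
The map $\rho$ is a diffeomorphism up to the boundary. For a unit vector $z$, set
\[
 \hat\mu(z)=\rho^{-1}\bigl((|z_x|^2)_x\bigr),\qquad u(z)=\hat\mu\cdot H(\hat\mu)-\log Z(\hat\mu)-U(\hat\mu).
\]
Then $u$ is smooth on $\PP$, and $\omega+i\partial\dbar u\ge c\,\omega$.
\end{lemma}
\begin{proof}
Let $\sigma\in\cP(\cX)$ have support $A$. The equation $\rho(\mu)=\sigma$ says that $\mu$ is a critical point of $\mu\cdot\log\sigma-\cF(\mu)$ in $\cP^*(A)$. This function is strictly concave, and its maximum over $\cP(A)$ is not on the relative boundary. So $\rho$ is bijective.

Suppose that $D\rho(\mu)\xi=0$, where $\sum_x\xi_x=0$. Then $\xi$ vanishes outside $A=\supp\mu$, and $\xi_x/\mu_x+(\Hess U\,\xi)_x$ is constant on $A$. Pairing with $\xi$ shows that the Hessian of $\cF|_{\cP(A)}$ vanishes in the direction $\xi$, so $\xi=0$. The inverse function theorem now shows that $\rho^{-1}$ and $u$ are smooth.

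Let $\cF^*(\xi)=\max_{\mu}(\mu\cdot\xi-\cF(\mu))$. Where no coordinate of $z\in\CC^\cX$ vanishes, we have
\[
 \log|z|^2+u(z/|z|)=\cF^*\bigl((\log|z_x|^2)_x\bigr).
\]
In the coordinates $\log z_x$, the Levi form of this function is $\Hess\cF^*$, the form dual to $\Hess\cF(\hat\mu)$ on the tangent space of the simplex. Since $\Hess\cF(\mu)\le C\diag(1/\mu)$, the Levi form is at least $c\Var_{\hat\mu}$. The entries of $\hat\mu$ and $\rho(\hat\mu)$ are comparable, so it is at least $c\Var_{\rho(\hat\mu)}$. Finally, $\Var_{\rho(\hat\mu)}$ is the Levi form of $\log|z|^2$. This proves the inequality on a dense set, and hence everywhere.
\end{proof}

Taking absolute values in $z^{\alpha_i}=z^{\beta_i}$ shows that $\hat\mu(z)$ is an equilibrium for every $z\in\cZ$. Conversely, $\sqrt{\rho(\nu)}\in\cZ$ for every equilibrium $\nu$.

We regard $f\in S_N$ as a section of $\mathcal O(N)$, with pointwise and integral norms
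\begin{equation}\label{e:norm}
 |f|(z)=|f(z)|e^{-Nu(z)/2},\qquad\|f\|^2=N^{d-1}\int_\PP|f|^2\,\omega^{d-1}.
\end{equation}
The same formulas define norms on $\Phi_N$. Distinct monomials are orthogonal, because $u$ depends only on the moduli $|z_x|$.

\begin{lemma}\label{lem:monomial}
Uniformly in $n\in\Omega_N$, we have $\|z^n\|^2\asymp1/W_N(n)$. Moreover, for each $\eta>0$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{e:decay}
 |f|(z)\le e^{-cN}\|f\|\quad\text{if $f\in S_N$ is supported in }\{n:|n/N-\hat\mu(z)|\ge\eta\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\nu=n/N$. For $z$ with non-zero coordinates, the definitions give
\begin{equation}\label{e:bregman}
 |z^n|^2e^{-Nu(z)}=\exp\bigl(N\cF(\nu)-Nb(\nu|\hat\mu(z))\bigr),
\end{equation}
where $b(\nu|\mu)=\cF(\nu)-\cF(\mu)-\nabla\cF(\mu)\cdot(\nu-\mu)$. On tangent vectors, $\Hess\cF\ge c$, and $\Hess\cF-\diag(1/\mu)$ is bounded. Hence $\Hess\cF$ is comparable to $\diag(1/\mu)$, and $b(\nu|\mu)$ is comparable to the relative entropy $h(\nu|\mu)=\sum\nu_x\log(\nu_x/\mu_x)$.

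Let $\varphi_\nu(t)=\int_{\cP(\cX)}e^{-th(\nu|\mu)}d\mu$. The function $h(\nu|\cdot)$ is convex and vanishes at $\nu$. Contracting the simplex towards $\nu$ therefore gives
\[
 A^{1-d}\varphi_\nu(t)\le\varphi_\nu(At)\le\varphi_\nu(t)\qquad(A\ge1).
\]
The map $z\mapsto(|z_x|^2)_x$ sends $\omega^{d-1}$ to a multiple of Lebesgue measure, and the Jacobian of $\rho$ is bounded above and below. Thus $\|z^n\|^2\asymp N^{d-1}e^{N\cF(\nu)}\varphi_\nu(N)$. The Dirichlet integral gives
\[
 e^{N\sum_x\nu_x\log\nu_x}\varphi_\nu(N)=\int\mu^n\,d\mu\asymp\frac{n!}{(N+d-1)!},
\]
which proves the first claim.

By Stirling's formula, $W_N(n)=e^{-N\cF(\nu)+O(\log N)}$. Now \eqref{e:decay} follows from \eqref{e:bregman}, the bound $b(\nu|\mu)\ge c|\nu-\mu|^2$, and the Cauchy--Schwarz inequality over the $O(N^{d-1})$ monomials.
\end{proof}

Since $u$ is bounded, the lemma also applies to the components of an element of $\Phi_N$.

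\subsection{The spectral gap as a division constant}
Let $\Sigma\subset\Omega_N$ be a union of classes, not all singletons. Define $\Delta(\Sigma)$ as the least number such that every $f\in I_N$ supported in $\Sigma$ equals $p\cdot a$ for some $a\in\Phi_N$ with $\|a\|\le\Delta(\Sigma)\|f\|$.

\begin{lemma}\label{lem:dual}
Uniformly in $\Sigma$, we have $\min_{\cC\subset\Sigma}\lambda(\cC)\asymp N\Delta(\Sigma)^{-2}$.
\end{lemma}
\begin{proof}
The edges of the chain are the pairs $\{l+\alpha_i,l+\beta_i\}$ with $l\in\Omega_{N-k_i}$. By \eqref{e:rates}, the conductance of such an edge with respect to $W_N$ is $c_i(l)\asymp NW_{N-k_i}(l)$. The smallest gap is the square of the smallest non-zero singular value of the discrete gradient $\ell^2(\Sigma,W_N)\to\ell^2(c)$. Its transpose $\ell^2(1/c)\to\ell^2(\Sigma,1/W_N)$ has the same non-zero singular values.

Identify a function on edges with the coefficients of some $a\in\Phi_N$, and a function on $\Omega_N$ with the coefficients of a polynomial. The transpose is then $a\mapsto p\cdot a$. This map splits orthogonally over the classes, and Lemma~\ref{lem:monomial} identifies the norms.
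\end{proof}

\subsection{Rescaled bundles}\label{s:bundles}
Fix an integer $D\ge\max k_i$, and let $\Psi$ be one of the free modules $S$, $\Phi$ and $\Phi\oplus S$. For $j\ge0$, give
\[
 T_j=S_1^{\otimes j}\otimes\Psi_D
\]
a Hermitian norm that is invariant under unitary changes of variables. For $z\in\CC^\cX$ and $j\ge1$, let $\dd_j(z):T_j\to T_{j-1}$ evaluate the first factor at $z$. Let $\dd_0(z)$ evaluate an element of $\Psi_D$ at $z$. Only $j\le d+1$ will be used.

For a unit vector $z$ and $\eps\in(0,1]$, let $g_z$ be the linear map that fixes $z$ and multiplies $z^\perp$ by $\eps$. Put
\[
 |v|_z=|g_z^*v|\qquad(v\in T_j).
\]
This norm measures a polynomial on the ball of radius $\eps$ around $z$. For a linear subspace $V\subset T_j$, let $E(V)$ be the bundle $\mathcal O(N-D-j)\otimes V$, with pointwise norm $|\sigma|(z)=|\sigma(z)|_z\,e^{-Nu(z)/2}$. The maps $\dd_j$ act on these bundles holomorphically. They have bounded norm, since $g_zz=z$. Differential forms are measured pointwise with $\omega_\eps=\eps^{-2}\omega$, and $\|\cdot\|$ is defined by the integral in \eqref{e:norm}.

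For $\zeta\in\PP$, choose a unitary map $O$ with $Oe_1=\zeta$, and put $G_\zeta=g_\zeta O$. The \emph{chart at $\zeta$} is
\[
 \CC^{d-1}\ni w\mapsto[G_\zeta(1,w)]=[O(1,\eps w)].
\]
Let $B(\zeta,r)$ be the image of $B(r)=\{|w|<r\}$. For $r\le2$ it is a geodesic ball for $\omega_\eps$, with radius between $r/2$ and $r$. A section $\sigma$ of $E(V)$ is represented in the chart by the function $\tilde\sigma(w)=G_\zeta^*[\sigma(G_\zeta(1,w))]$, with values in $G_\zeta^*V$. A scalar section is represented by $\tilde f(w)=f(G_\zeta(1,w))$. In this representation $\dd_j$ becomes $\dd_j(1,w)$.

If $z$ is the point with coordinate $w$, then
\[
 A(w,\eps):=G_\zeta^{-1}g_zO=\diag(\eps,1,\dots,1)+(1-\eps)\frac{(1,w)(1,\eps w)^\dagger}{1+\eps^2|w|^2}.
\]
This matrix has determinant one, equals the identity at $w=0$, and is smooth in $(w,\eps)$ up to $\eps=0$. We have
\begin{equation}\label{e:chart}
 |\sigma|^2=(1+\eps^2|w|^2)^{D+j}\,|A(w,\eps)^*\tilde\sigma(w)|^2e^{-\psi(w)},\qquad\psi=N\log(1+\eps^2|w|^2)+Nu .
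\end{equation}
Whenever $N$ and $\eps$ occur together, we take
\[
 \eps=R/\sqrt N,
\]
with a constant $R$ to be fixed in Proposition~\ref{prop:curv}. The second derivatives of $\psi$ on $B(2)$ are then $O(R^2)$. So $\psi=2\operatorname{Re}\ell+O(R^2)$ there, for a complex affine function $\ell$. The \emph{normalized representative} $\hat\sigma=e^{-\ell}\tilde\sigma$ satisfies $|\hat\sigma|\asymp|\sigma|$ on $B(2)$. The same holds for scalar sections, with the same $\ell$. In particular, the mean value inequality gives, for holomorphic sections,
\begin{equation}\label{e:mean}
 \sup_{B(\zeta,1)}|\sigma|^2\le CN^{d-1}\int_{B(\zeta,2)}|\sigma|^2\,\omega^{d-1}.
\end{equation}

\begin{proposition}[Curvature bound]\label{prop:curv}
If $R$ is fixed sufficiently large, the following hold uniformly in the subspace $V\subset T_j$.
\begin{itemize}
\item[(a)] Every smooth $\dbar$-closed $(0,q)$-form $\xi$ with values in $E(V)$, $q\ge1$, equals $\dbar v$ for a smooth $v$ with $\|v\|\le C\|\xi\|$.
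\item[(b)] For $\zeta\in\PP$ and $v_0\in G_\zeta^*V$, there is a global holomorphic section $\sigma$ of $E(V)$ with $\hat\sigma(0)=v_0$ in the chart at $\zeta$ and $\|\sigma\|\le C|v_0|$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the Hermitian form that multiplies $e^{-\psi}$ in \eqref{e:chart}. At $w=0$ it is the standard form, and its first two derivatives are bounded independently of $\eps$ and $R$. The same is true of its restriction to any subspace. Lemma~\ref{lem:kahler} gives $i\partial\dbar\psi\ge cR^2\omega_\eps$. Hence the Nakano curvature of $E(V)$ is at least $(cR^2-C)\omega_\eps$, with $c,C$ independent of $R$.

We use the $L^2$ estimate that follows from the Bochner--Kodaira--Nakano identity \cite[Chapter~VIII, Theorem~6.1]{Dem}. On a compact K\"ahler manifold with non-negative Ricci curvature, it gives (a), with a universal constant, for every bundle whose Nakano curvature is at least the K\"ahler form. This proves (a) for large $R$.

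For (b), let $0\le\chi\le1$ be a cutoff supported in $B(1)$ and equal to one on $B(1/2)$. For $0<\tau\le1$, put $\phi_\tau=(d-1)\chi\log(|w|^2+\tau^2)$. Then $i\partial\dbar\phi_\tau\ge-C\omega_\eps$, with $C$ depending only on $d$. So for large $R$, (a) also holds with the extra weight $e^{-\phi_\tau}$. Let $\sigma_0$ be the local section with $\hat\sigma_0\equiv v_0$. Solve $\dbar v_\tau=\dbar(\chi\sigma_0)$ with $\|v_\tau e^{-\phi_\tau/2}\|\le C|v_0|$. The constant is independent of $\tau$, because $\dbar\chi$ vanishes near zero.

The weights are monotone in $\tau$. Hence a weak limit $v$ as $\tau\to0$ solves the same equation and satisfies the bound with $\phi_0$. It is holomorphic near $\zeta$, and $|w|^{-2(d-1)}$ is not locally integrable, so $v(\zeta)=0$. Take $\sigma=\chi\sigma_0-v$.
\end{proof}

\section{Sharp division estimates}\label{s:div}

\subsection{Uniform local division}
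Let $\cH$ be the set of all graded submodules of $\Psi$ with a given Hilbert function. It is invariant under $GL(\CC^\cX)$. It is compact, being closed in the product of the Grassmannians of the spaces $\Psi_l$.

The Castelnuovo--Mumford regularity is bounded on $\cH$. Indeed, passing to an initial module preserves the Hilbert function and does not decrease regularity, so it suffices to consider monomial modules. These form a closed subset of $\cH$. It is also discrete: a monomial module close to a given one agrees with it in the degrees of its generators, hence contains it, hence equals it. So this subset is finite.

Let $D$ be at least this regularity bound. For $M\in\cH$, define subspaces $V_j(M)\subset T_j$ by
\[
 V_0(M)=M_D,\qquad V_j(M)=\{v\in S_1\otimes V_{j-1}(M):\dd_{j-1}(z)\dd_j(z)v=0\text{ for all }z\}.
\]
The truncation $M_{\ge D}$ has a linear free resolution \cite{EG}. This means that it and all its syzygy modules are generated by their parts of the lowest possible degree, which by induction are the $V_j(M)$. Thus
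\begin{equation}\label{e:res}
 \cdots\longrightarrow S\otimes V_1(M)\xrightarrow{\ \dd_1\ }S\otimes V_0(M)\xrightarrow{\ \dd_0\ }M_{\ge D}\longrightarrow0
\end{equation}
is exact. It follows that the Hilbert function determines the dimensions of the $V_j(M)$. As successive kernels of constant dimension, these spaces depend continuously on $M$. Also $V_j(G^*M)=G^*V_j(M)$.

\begin{lemma}\label{lem:local}
For every $r\in(0,1]$ there are $r'\in(0,r)$ and $C$ with the following property. Let $M\in\cH$ and $0\le j\le d$, and let $y:B(r)\to V_j(M)$ be holomorphic. Then $y=\dd_{j+1}v+y'$ on $B(r')$, where $v$ and $y'$ are holomorphic with values in $V_{j+1}(M)$ and $V_j(M)$, and
\[
 \sup_{B(r')}|v|\le C\sup_{B(r)}|y|,\qquad\sup_{B(r')}|y'|\le C\sup_{B(r)}|\dd_jy| .
\]
Here $\dd_j=\dd_j(1,w)$.
\end{lemma}
\begin{proof}
\emph{Step 1: one matrix.} We recall the Grauert--Hironaka division argument. Let $A$ be a matrix of polynomials in $w$. Give the variables and the basis vectors of the target positive weights that are linearly independent over the rationals. Each term $w^\iota e_i$ then has a different total weight. Let $\ini f$ be the term of least weight in a formal series $f$, with its coefficient. By Dickson's lemma there are finitely many $q_l=Aa_l$ such that the initial term of every non-zero element of the formal image of $A$ is a multiple of some $\ini q_l$. After truncation, we may take the $a_l$ to be polynomials.

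For $t>0$, let $\|f\|_t$ be the sum of the absolute values of the coefficients of $f$, each multiplied by $t^{\text{weight}}$. For small $t$ we have $\|q_l-\ini q_l\|_t\le\frac12\|\ini q_l\|_t$. Assign each term of a series $g$ to the first $\ini q_l$ that divides it, if there is one. This gives a linear decomposition $g=\sum_lg_l\ini q_l+g_0$, in which no term of $g_0$ is divisible by any $\ini q_l$. The operator $g\mapsto\sum_lg_lq_l+g_0$ is within $1/2$ of the identity for $\|\cdot\|_t$, so it is invertible. If its value $f$ lies in the formal image of $A$, so does $g_0$, which forces $g_0=0$. Hence $f\mapsto\sum_lg_la_l$ is a bounded operator that is a right inverse of $A$ on series in the formal image.

\emph{Step 2: perturbation.} Fix $M_0\in\cH$. The complex \eqref{e:res} remains exact after setting $z=(1,w)$ and passing to formal power series. Apply Step 1 to $\dd_j$ and $\dd_{j+1}$, with the same weights for the variables and the same $t$. Up to equivalence, the norms are those of absolutely convergent series on one polydisc. Choose $t$ so small that the closure of twice this polydisc lies in $B(r)$. Let $P$ be the right inverse for $\dd_j$. Then $y-P\dd_jy$ is a cycle for every $y$, so there is a bounded operator $P'$ with
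\[
 \dd_{j+1}P'+P\dd_j=1\qquad\text{for }M=M_0 .
\]
Identify the spaces $V_i(M)$ continuously with $V_i(M_0)$. For $M$ near $M_0$, the left side, formed with the differentials of $M$, is within $1/2$ of the identity. Set $y_0=y$ and $y_{l+1}=y_l-\dd_{j+1}P'y_l$. Then $\dd_jy_l=\dd_jy$ for all $l$, and
\[
 \|y_{l+1}\|_t\le\|P\|\,\|\dd_jy\|_t+\tfrac12\|y_l\|_t .
\]
Stop as soon as $\|y_l\|_t\le4\|P\|\|\dd_jy\|_t$, and put $y'=y_l$. Until then the norm decreases by a factor $3/4$ at each step. If the iteration never stops, put $y'=0$. In both cases let $v$ be the sum of the $P'y_l$ that were used. Cauchy's estimates give the stated bounds for $M$ near $M_0$, and compactness of $\cH$ finishes the proof.
\end{proof}

\subsection{From local to global division}
For the rest of this section, fix a non-zero homogeneous ideal $J\subset I$. We will use $J=I$ and $J=I\cap\mathfrak a$. For $t>0$, consider the graded module
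\[
 M^t=\{(a/t,\,p\cdot a):a\in\Phi,\ p\cdot a\in J\}\subset\Phi\oplus S .
\]
Its Hilbert function does not depend on $t$. Choose $D$ so large that Lemma~\ref{lem:local} applies to the Hilbert functions of $J$, $\Syz$ and $M^t$. Then fix $R$ as in Proposition~\ref{prop:curv}.

Work in the chart at $\zeta$. Let $L_r(\zeta,\eps)$ be the infimum of all $t$ such that every combination $f$ of elements of $G_\zeta^*J$, with holomorphic coefficients on $B(1)$, can be written on $B(r)$ as $f=\tilde p\cdot a$, with $a$ holomorphic and
\[
 \sup_{B(r)}|a|\le t\sup_{B(1)}|f|.
\]
For $J=I$, the condition in Definition~\ref{def:s} reads $L_r\le C\eps^{-s}$. Decreasing $r$ or $J$ does not increase $L_r$.

\begin{proposition}\label{prop:glue}
Fix $r\in(0,1]$, and put $L^*(z)=\sup\{L_r(\zeta,\eps):z\in B(\zeta,2)\}$. Every $f\in J_N$ equals $p\cdot a$ for some $a\in\Phi_N$ with
\[
 \|a\|\le C\|L^*f\| .
\]
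\end{proposition}
\begin{proof}
Put $E_{-1}=\bigoplus_i\mathcal O(N-k_i)$ and $E_j=E(V_j(\Syz))$ for $j\ge0$. Write $\dd$ for all maps in the complex $\cdots\to E_0\to E_{-1}\to\mathcal O(N)$, the last one being $a\mapsto p\cdot a$. Let $r_0=r$, and let $r_j$ be the radius that Lemma~\ref{lem:local} provides for the radius $r_{j-1}/4$, for $1\le j\le d$.

Take a net $(\zeta_\nu)$ in $(\PP,\omega_\eps)$ whose mesh is a small fixed multiple of $r_d$, and a partition of unity $(\chi_\nu)$ with $\supp\chi_\nu\subset B(\zeta_\nu,r_d/8)$. We can arrange that $|\dbar\chi_\nu|\le C$ and that the balls $B(\zeta_\nu,2)$ have bounded overlap. Put $m_\nu=L_r(\zeta_\nu,\eps)\sup_{B(\zeta_\nu,1)}|f|$. By \eqref{e:mean}, we have $\sum_\nu m_\nu^2\le C\|L^*f\|^2$.

\emph{Local solutions.} Consider tuples $(\nu_0,\dots,\nu_j)$ for which the supports of the $\chi_{\nu_l}$ have a common point. For $0\le j\le d$ we construct holomorphic sections $\sigma^j_{\nu_0\dots\nu_j}$ of $E_{j-1}$ over $B(\zeta_{\nu_0},r_j)$ such that
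\begin{equation}\label{e:cech}
 \dd\sigma^0_\nu=f,\qquad\dd\sigma^j_{\nu_0\dots\nu_j}=\sum_{l=0}^j(-1)^l\sigma^{j-1}_{\nu_0\dots\widehat{\nu_l}\dots\nu_j},\qquad\sup|\sigma^j_{\nu_0\dots\nu_j}|\le C\sum_lm_{\nu_l}.
\end{equation}
For $j=0$, apply the definition of $L_r$ to $\hat f$. For $j\ge1$, the alternating sum is defined on $B(\zeta_{\nu_0},r_{j-1}/4)$, and it is killed by $\dd$ by induction. We pass to normalized representatives and use Lemma~\ref{lem:local} for $G_{\zeta_{\nu_0}}^*\Syz$.

If $j=1$, the alternating sum is a holomorphic relation among the $\tilde p_i$. By flatness of holomorphic germs over polynomials and Cartan's Theorem~B, it equals $\dd_0y$ for some holomorphic $y$. We take the function $y'$ of the lemma. If $j\ge2$, we apply the lemma to the alternating sum itself. Then $y'=0$, and we take $v$. This proves \eqref{e:cech}.

\emph{Patching.} Define smooth $(0,j)$-forms with values in $E_{j-1}$ by
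\[
 \xi_j=\sum\chi_{\nu_0}\,\dbar\chi_{\nu_1}\wedge\dots\wedge\dbar\chi_{\nu_j}\;\sigma^j_{\nu_0\dots\nu_j}.
\]
Since $\sum\chi_\nu=1$ and $\sum\dbar\chi_\nu=0$, \eqref{e:cech} gives
\[
 \dd\xi_0=f,\qquad\dd\xi_{j+1}=\dbar\xi_j,\qquad\|\xi_j\|\le C\|L^*f\| .
\]

\emph{Correction.} By descending induction we find $\dbar$-closed forms $\xi_j'$ with $\dd\xi_j'=\dd\xi_j$ and $\|\xi'_j\|\le C\|L^*f\|$. In the top degree, take $\xi'_{d-1}=\xi_{d-1}$. Given $\xi_j'$ with $j\ge1$, solve $\dbar v=\xi_j'$ by Proposition~\ref{prop:curv}(a), and put $\xi'_{j-1}=\xi_{j-1}-\dd v$. Then $\dbar\xi'_{j-1}=\dd\xi_j-\dd\xi'_j=0$, and the other two properties persist. The section $a=\xi_0'$ is holomorphic, so it belongs to $\Phi_N$, and $p\cdot a=f$.
\end{proof}

\subsection{Reduction to a semialgebraic function}
We now replace $L_r$ by a finite-dimensional quantity. Given $\Lambda>0$, let $K(\zeta,\eps)$ be the least $t\ge1$ such that every $q\in J_D$ can be written as
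\begin{equation}\label{e:K}
 q=p\cdot b+\dd_1(\zeta)v,\qquad b\in\Phi_D,\quad v\in V_1(J),\quad|b|_\zeta\le t|q|_\zeta,\quad|v|_\zeta\le\Lambda|q|_\zeta .
\end{equation}
The term $\dd_1(\zeta)v$ makes the problem local: without it, a polynomial identity would also see the behavior of $p$ far from $\zeta$. By the Tarski--Seidenberg theorem \cite{BCR}, $K$ is a semialgebraic function of $(\zeta,\eps)$. Taking $v=0$ and using $\eps^D|q|\le|q|_\zeta$ shows that $K\le C\eps^{-D}$.

\begin{proposition}\label{prop:K}
If $\Lambda$ is fixed sufficiently large, there are $r>0$ and $C$ such that the following hold for every $\zeta\in\PP$.
\begin{itemize}
\item[(a)] $L_r(\zeta,\eps)\le CK(\zeta,\eps)$ for all $\eps\in(0,1]$.
\item[(b)] Let $t\ge1$. Suppose that every $f\in J_N$ equals $p\cdot a$ for some $a\in\Phi_N$ with $\sup_{B(\zeta,1/2)}|a|\le t\|f\|$. Then $K(\zeta,R/\sqrt N)\le Ct$.
\end{itemize}
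\end{proposition}
\begin{proof}
We work in the chart at $\zeta$, with $J'=G_\zeta^*J$ and $p'=G_\zeta^*p$. The norms in \eqref{e:K} become the standard ones, and $\dd_1(\zeta)$ becomes $\dd_1(1,0)$.

(b) Let $q\in J'_D$ with $|q|=1$. Proposition~\ref{prop:curv}(b) gives a holomorphic section $\sigma$ of $E(J_D)$ with $\hat\sigma(0)=q$ and $\|\sigma\|\le C$. Then $f=\dd_0\sigma$ lies in $J_N$, and $\|f\|\le C$. Choose $a$ as in the hypothesis. Together with \eqref{e:mean}, this shows that $\hat\sigma$, $\hat f$ and $\hat a/t$ are bounded by $C$ on $B(1/2)$.

The pair $(a/t,f)$ belongs to $M^t$ and has degree $N\ge D$. So $(\hat a/t,\hat f)=\dd_0y$ for a holomorphic $y$ with values in $V_0(G_\zeta^*M^t)$. On a smaller ball, Lemma~\ref{lem:local} replaces $y$ by a function $y'$ that is bounded \emph{independently of $t$}. It has the form
\[
 y'(w)=\bigl(b(w)/t,\ p'\cdot b(w)\bigr),\qquad b(w)\in\Phi_D,\quad p'\cdot b(w)\in J'_D .
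\]
The function $\hat\sigma-p'\cdot b$ is bounded by $C$, takes values in $J'_D$, and is killed by $\dd_0$. By Lemma~\ref{lem:local} for $J'$, it equals $\dd_1v$ near zero, with $|v|\le C$. At $w=0$ we obtain
\[
 q=p'\cdot b(0)+\dd_1(1,0)v(0),\qquad|b(0)|\le Ct,\qquad|v(0)|\le C .
\]
None of these constants involves $\Lambda$. We fix $\Lambda$ larger than the last one, and (b) follows.

(a) Apply \eqref{e:K} to an orthonormal basis of $J'_D$. This gives linear maps $q\mapsto b(q)$ and $q\mapsto v(q)$, of norm at most $CK$ and $C\Lambda$, with $q=p'\cdot b(q)+\dd_1(1,0)v(q)$. Define an endomorphism of $J'_D$ by
\[
 P(w)q=p'\cdot b(q)+\dd_1(1,w)v(q).
\]
It is holomorphic in $w$, and $\|P(w)-1\|\le C\Lambda|w|$. So it has a bounded holomorphic inverse on a ball of fixed radius.

Let $f$ be as in the definition of $L_r$. By Lemma~\ref{lem:local}, $f=\dd_0y'$ on a ball of fixed radius, where $y'$ takes values in $J'_D$ and $|y'|\le C\sup_{B(1)}|f|$. Put $a=\dd_0\,b(P^{-1}y')$. Since $\dd_0\dd_1=0$, we get $\tilde p\cdot a=\dd_0(PP^{-1}y')=f$. Moreover $|a|\le CK\sup_{B(1)}|f|$.
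\end{proof}

\begin{lemma}\label{lem:rational}
For every non-empty compact set $Y\subset\PP$ there are a rational number $s$ and a neighborhood $O_0$ of $Y$ such that, for every neighborhood $O\subset O_0$ of $Y$,
\[
 \sup_{\zeta\in O}K(\zeta,\eps)\asymp\eps^{-s}\qquad\text{as }\eps\to0 .
\]
\end{lemma}
\begin{proof}
For $z\in\PP$ and $\eta>0$, consider the supremum of $K(\cdot,\eps)$ over the chordal ball of radius $\eta$ around $z$. It is a semialgebraic function of $\eps$, whose complexity is bounded independently of $(z,\eta)$. For small $\eps$ it therefore satisfies a non-trivial polynomial equation of bounded degree. By Puiseux's theorem it is $\asymp\eps^{-s(z,\eta)}$, where $s(z,\eta)$ belongs to a fixed finite set of rationals, given by the possible slopes of the Newton polygon. Since $s(z,\eta)$ is monotone in $\eta$, it equals a constant $s(z)$ for all small $\eta$. Take $s=\max_{z\in Y}s(z)$, and let $O_0$ be the union of finitely many of these small balls covering $Y$.
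\end{proof}

\section{Consequences for convergence to equilibrium}\label{s:cons}

\subsection{The spectral gap}\label{s:gap}
We start with three local computations. In any fixed holomorphic coordinates, $B(\zeta,r)$ is comparable to a Euclidean ball of radius $r\eps$. So bounds of the form $L_r\le C\eps^{-s}$, for some $r$, may be checked in such coordinates.

\begin{lemma}\label{lem:smooth}
Let $z\in\PP$, and let $\eps$ be small.
\begin{itemize}
\item[(a)] If $z\notin\cZ$, or if $I$ is smooth at $z$, then $L_r\le C/\eps$ near $z$ for some $r$. The ideal $I$ is smooth at every point of $\cZ$ with non-zero coordinates.
\item[(b)] Let $z\in\cZ$, and suppose that $hI\subset J$ for a form $h$ with $h(z)\ne0$. Then $L_r(z,\eps)\ge c/\eps$ for each fixed $r$.
\item[(c)] If $J=I$ is not smooth at $z\in\cZ$, then $L_r(z,\eps)\ge c/\eps^2$ for each fixed $r$.
\end{itemize}
\end{lemma}
\begin{proof}
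(a) Off $\cZ$, divide by a non-vanishing $p_i$. At a smooth point, choose coordinates in which $I$ is generated by $y_1,\dots,y_l$, and fix a small $c>0$. If $|y_i(\zeta)|\ge c\eps$ for some $i\le l$, divide by $y_i$. Otherwise, expand $f$ in a power series on the polydisc of radius $4c\eps$ around the projection of $\zeta$ to $\{y_1=\dots=y_l=0\}$. Every term contains one of $y_1,\dots,y_l$. Cauchy's estimates bound the coefficients by $C\eps^{-1}\sup|f|$ on the polydisc of radius $2c\eps$.

Near a point of $\cZ$ with non-zero coordinates, each $p_i$ is a unit times a linear form in logarithmic coordinates. So $I$ is smooth there.

(b) Let $p_i$ have the least order of vanishing $e\ge1$ at $z$, and take $f=hp_i$. On $B(z,r)$ we have $\sup|f|\ge c\eps^e$ and $|p|\le C\eps^e$. So every division has $\sup|a|\ge c$, while $|f|\le C\eps$ on $B(z,1)$.

(c) Number the $p_i$ so that the differentials of $p_1,\dots,p_l$ at $z$ are a basis for the span of all the differentials. Let $Y$ be the local zero manifold of $p_1,\dots,p_l$. Since $I$ is not smooth, not all $p_i$ vanish on $Y$. Let $p_i|_Y$ have the least order $e$ at $z$. Then $e\ge2$. Using $p_1,\dots,p_l$ as coordinates and truncating Taylor series, we find polynomials $b_j$ such that $f=p_i-\sum_{j\le l}b_jp_j$ vanishes to order $e$ at $z$. Restricting any division of $f$ to $Y$ gives $\sup|a|\ge c$, as in (b). On the other hand, $|f|\le C\eps^2$ on $B(z,1)$.
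\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $J=I$, and let $s$ be given by Lemma~\ref{lem:rational} for $Y=\PP$. Proposition~\ref{prop:K}(a) gives $L_r\le C\eps^{-s}$, and so $s\ge1$ by Lemma~\ref{lem:smooth}(b) at $[1:\dots:1]$. Proposition~\ref{prop:glue} gives $\Delta(\Omega_N)\le C\eps^{-s}$. Proposition~\ref{prop:K}(b) and \eqref{e:mean} give $\eps^{-s}\le C(1+\Delta(\Omega_N))$. Hence $\Delta(\Omega_N)\asymp N^{s/2}$, and by Lemma~\ref{lem:dual} the smallest gap is $\asymp N^{1-s}$.

If $L_{r'}\le C\eps^{-s'}$ on $\PP$ for some $r'$ and $s'$, then Proposition~\ref{prop:glue} forces $s'\ge s$. Thus $s$ is the division exponent. In particular, it does not depend on $U$. The last two assertions follow from Lemma~\ref{lem:smooth}(a),(c) and compactness of $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Take $J=I\cap\mathfrak a$ and $Y=\hat\mu^{-1}(\Gamma)$. Let $s$ and $O_0$ be given by Lemma~\ref{lem:rational}, and put $\theta(\mu)=s-1$. Lemma~\ref{lem:smooth}(b), with $z=\sqrt{\rho(\mu_*)}$ and $h=\prod_xz_x^{k_*}$, shows that $s\ge1$. Let $\delta$ be so small that \eqref{e:sandwich} holds and $\hat\mu^{-1}(\Gamma_{3\delta})\subset O_0$. Write $\Delta=\Delta(\Sigma_N(\delta))$. By Lemma~\ref{lem:dual}, it suffices to prove $\Delta\asymp\eps^{-s}$. The inequality $\theta(\mu)\le\theta$ then follows from Theorem~\ref{thm:A}.

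\emph{Upper bound.} Let $f\in I_N$ be supported in $\Sigma_N(\delta)$, so that $f\in J_N$. Where $\hat\mu(z)\in\Gamma_{2\delta}$, we have $L^*(z)\le C\eps^{-s}$. Elsewhere $L^*(z)\le C\eps^{-D}$, and $|f|(z)\le e^{-cN}\|f\|$ by \eqref{e:decay}. Proposition~\ref{prop:glue} gives $\Delta\le C\eps^{-s}$.

\emph{Lower bound.} Let $\hat\mu(\zeta)\in\Gamma_{\delta/8}$ and $f\in J_N$. Split $f=f'+f''$ orthogonally, where $f'$ is supported in $\Sigma_N(\delta)$ and $f''$ in the other bulk classes. Both lie in $I_N$. Write $f'=p\cdot a'$ with $\|a'\|\le\Delta\|f\|$. By Theorem~\ref{thm:A}, we can write $f''=p\cdot a''$ with $\|a''\|\le N^C\|f\|$, using only edges of the other bulk classes.

By \eqref{e:sandwich}, the configurations in these classes satisfy $n/N\notin\Gamma_{\delta/2}$. So \eqref{e:decay} gives $|a''|\le\|f\|$ on $B(\zeta,1)$ for large $N$. By \eqref{e:mean}, the hypothesis of Proposition~\ref{prop:K}(b) holds with $t=1+C\Delta$. Taking the supremum over $\zeta$ gives $\eps^{-s}\le C(1+\Delta)$.
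\end{proof}

If $\Gamma$ contains no boundary equilibrium, every point of $\cZ\cap Y$ has non-zero coordinates. Lemma~\ref{lem:smooth}(a) then gives $L_r\le C/\eps$ near $Y$, and the proof of the upper bound gives $\Delta\le C/\eps$ for small $\delta$. Hence $\theta(\mu)=0$ in case (iii).

\subsection{Entropy decay}
We use the following facts about finite reversible chains. By \cite{DSC} and the elementary comparisons between the three constants,
\begin{equation}\label{e:compare}
 4\gamma\le\kappa\le2\lambda,\qquad\gamma\ge\frac{\lambda}{2+\log(1/\min\Pi)} .
\end{equation}
By \cite{STY}, $\kappa\le C\gamma\log(2/q_*)$ with a universal constant, where $q_*$ is the smallest positive jump rate divided by the largest total jump rate. Here $\min\Pi\ge e^{-CN}$ and $q_*\ge N^{-C}$. So for every class,
\begin{equation}\label{e:compare2}
 \gamma\ge c\lambda/N,\qquad4\gamma\le\kappa\le C\gamma\log N .
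\end{equation}

\begin{lemma}\label{lem:box}
There is $\eta>0$ such that, for small $\delta$ and large $N$, every class $\cC\subset\Sigma_N(\delta)$ has a subset $\cB$ with the following properties.
\begin{itemize}
\item[(a)] On $\cB$ all entries of $n/N$ are at least $\eta$, and on $\cC\setminus\cB$ we have $|n/N-\mu_*|\ge\eta$.
\item[(b)] $\Pi(\cC\setminus\cB)\le e^{-cN}$.
\item[(c)] With $\Pi_\cB=\Pi(\,\cdot\,|\cB)$, every $f$ satisfies $\Ent_{\Pi_\cB}f^2+\Var_{\Pi_\cB}f\le C\cE(f,f)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:path}, $\cC$ contains a point $n_0$ with $|n_0/N-\mu_*|\le\delta+O(1/N)$. Fix a basis $(\ell_j)$ of $\LL$ and a small $\eta_1>0$. Put
\[
 \cB=\Bigl\{n_0+\sum_jt_j\ell_j:\ t_j\in\mathbf Z,\ |t_j|\le\eta_1N\Bigr\}.
\]
Lemma~\ref{lem:path} gives $\cB\subset\cC$, and (a) holds if $\delta$ and $\eta$ are small compared with $\eta_1$. On $\Gamma\cap\{|\nu-\mu_*|\ge\eta\}$, the free energy exceeds $\cF(\mu_*)$ by a positive amount. By compactness, for small $\delta$ we get $\cF(n/N)\ge\cF(n_0/N)+c$ on $\cC\setminus\cB$. This proves (b).

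On $\cB$, Stirling's formula gives $W_N(n)\asymp N^{(1-d)/2}e^{-N\cF(n/N)}$. Consider the real box formed by the unit cubes centered at the admissible integer vectors $t$. The function $t\mapsto N\cF((n_0+\sum t_j\ell_j)/N)$ has bounded gradient and Hessian at least $c/N$ there. By the Bakry--\'Emery criterion \cite{BGL}, the corresponding Gibbs measure satisfies $\Ent g^2\le CN\int|\nabla g|^2$.

Extend $f|_\cB$ to the box by multilinear interpolation, after reparametrizing each coordinate so that the extension $g$ is constant on the cube of side $1/2$ around each integer point. In the formula
\[
 \Ent g^2=\inf_{a>0}\int\bigl(g^2\log(g^2/a)-g^2+a\bigr)
\]
the integrand is non-negative. Therefore
\[
 \Ent_{\Pi_\cB}f^2\le C\Ent g^2\le CN\sum_j\ \sum_{n,\,n+\ell_j\in\cB}\Pi(n)\bigl(f(n+\ell_j)-f(n)\bigr)^2 .
\]
Each step $\ell_j$ is a fixed sequence of moves. Along it the rates are $\asymp N$ and the weights are comparable. So the right side is at most $C\cE(f,f)$. The variance bound follows by linearization.
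\end{proof}

For $\phi=f\sqrt\Pi$, detailed balance gives
\begin{equation}\label{e:ground}
 \cE(f,f)=\frac12\sum\bigl(\sqrt q\,\phi(n)-\sqrt{q'}\,\phi(n')\bigr)^2 .
\end{equation}
The sum runs over all $n\in\cC$ and all oriented moves $n\to n'$ available at $n$. Here $q$ is the rate of the move and $q'$ is the rate of its reverse.

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
By (i) and \eqref{e:compare2}, it remains to prove $\gamma_N\le CN^{-1-\theta(\mu)}$. If $\Pi(f^2)=1$, the entropy inequality and Lemma~\ref{lem:box}(b) give
\[
 \Ent_\Pi f^2\ge cN\,\Pi(f^2\mathbf 1_{\cC\setminus\cB})-\log2 .
\]
So we need a class $\cC\subset\Sigma_N(\delta)$ and a function $f$ with $\cE(f,f)\le CN^{-\theta(\mu)}\Pi(f^2)$ such that $f^2\Pi$ has at least half of its mass outside $\cB$.

Suppose that $\theta(\mu)>0$. Take an eigenfunction $f$ for the eigenvalue $\lambda_N\to0$, with $\Pi(f)=0$ and $\Pi(f^2)=1$. Lemma~\ref{lem:box}(c) gives $\Var_{\Pi_\cB}f\to0$. Also $|\Pi(f\mathbf 1_\cB)|=|\Pi(f\mathbf 1_{\cC\setminus\cB})|\le e^{-cN/2}$. Thus $\Pi(f^2\mathbf 1_\cB)\to0$, as required.

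Suppose that $\theta(\mu)=0$. Let $\nu\in\Gamma$ be a boundary equilibrium, with support $A$. Choose $n_1\in\Omega_N$ within distance $C$ of $N\nu$, with all entries at least $k_*$. Its class $\cC$ lies in $\Sigma_N(\delta)$, by Lemma~\ref{lem:path} with $y=n_1+N(\mu-\nu)$. Call a move \emph{internal} if both its sides are supported in $A$, and let $\LL_A$ be the lattice generated by the internal moves. Define $f$ through
\[
 \phi(n)=\bigl(1-|n-n_1|/\sqrt N\bigr)_+\mathbf 1_{n_1+\LL_A}(n).
\]
The support of $\phi$ lies in $\cC$ by Lemma~\ref{lem:path}, and it misses $\cB$. Moreover $\sum\phi^2\ge c\,|\supp\phi|$, and \eqref{e:ground} has at most $C|\supp\phi|$ non-zero terms. It suffices to show that each of them is $O(1)$.

For an internal move, both $q$ and $q'$ equal $Nj_i^+(\nu)+O(\sqrt N)$, because $j_i^+(\nu)=j_i^-(\nu)>0$. Also $|\phi(n)-\phi(n')|\le C/\sqrt N$. So the term is $O(1)$. For any other move, $j_i^+(\nu)=j_i^-(\nu)=0$, so both sides involve a state outside $A$. These states have bounded occupation numbers at $n$ and $n'$. Hence $q,q'=O(1)$, and again the term is $O(1)$.
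\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
We already know that $\lambda_N\asymp1$. By \eqref{e:compare}, it remains to prove $\gamma_N\ge c$. Using $2\phi(n)\phi(n')\le\phi(n)^2+\phi(n')^2$ in \eqref{e:ground} gives $\cE(f,f)\ge\Pi(\mathcal Vf^2)$, where
\[
 \mathcal V(n)=\sum_{n\to n'}\bigl(q-\sqrt{qq'}\bigr)=N\sum_i\Bigl(\sqrt{j_i^+}-\sqrt{j_i^-}\Bigr)^2(n/N)+O(\sqrt N).
\]
On $\cB$ the $j_i^\pm$ are bounded below, so the error is $O(1)$ and $\mathcal V\ge-C$. The sum of squares vanishes on $\Gamma$ only at $\mu_*$. So for small $\delta$ we have $\mathcal V\ge cN$ on $\cC\setminus\cB$. If $\Pi(f^2)=1$, it follows that
\[
 N\,\Pi(f^2\mathbf 1_{\cC\setminus\cB})\le C\cE(f,f)+C .
\]
We also have $\log f^2\le CN$ everywhere and $\Pi_\cB(f^2)\le2$. Lemma~\ref{lem:box}(c) therefore gives
\[
 \Ent_\Pi f^2\le\Ent_{\Pi_\cB}f^2+2\log2+CN\,\Pi(f^2\mathbf 1_{\cC\setminus\cB})\le C\cE(f,f)+C .
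\]
By homogeneity, $\Ent_\Pi f^2\le C\cE(f,f)+C\Pi(f^2)$ for all $f$. Apply this to $f-\Pi f$, and use Rothaus' inequality $\Ent_\Pi f^2\le\Ent_\Pi(f-\Pi f)^2+2\Var_\Pi f$ (see \cite{BGL}) together with $\lambda_N\ge c$.
\end{proof}

\section{Some examples of exponents}\label{s:ex}

\subsection{Curie--Weiss and misanthrope dynamics}
For single-particle moves along a connected graph, $I$ is generated by linear forms and there is no boundary equilibrium. So all three constants are of order one. For the Curie--Weiss potential $U=2\beta\mu_0\mu_1$, Assumption~\ref{ass} means $\beta<1$. The misanthrope rates $b(\mu_x)a(\mu_y)$ of \cite[Section~5.2]{EFS}, with $a,b$ smooth and positive, correspond to $H_x=\log(b/a)(\mu_x)$. Assumption~\ref{ass} holds whenever $r\mapsto rb(r)/a(r)$ has positive derivative on $[0,1]$. No smallness condition is needed.

\subsection{A single move}
Let $m=1$, and let $e$ be the largest order of vanishing of $p=p_1$ on $\PP$. Taking $f=p$ at a point of order $e$ shows that $s\ge e$. At every $\zeta$, some derivative of $p$ of order at most $e$ is bounded below, so $|G_\zeta^*p|\ge c\eps^e$. We use the classical inequality for division by one polynomial $P$ of bounded degree,
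\begin{equation}\label{e:one}
 |P|\sup_{B(1/2)}|a|\le C\sup_{B(1)}|Pa|,
\end{equation}
where $|P|$ is the norm of the coefficients. It gives $s\le e$, and so $\theta=e-1$.

For $A+kB\rightleftharpoons(k+1)B$ with $k\geq1$, we have $p=z_B^k(z_A-z_B)$ and $e=k$. There is only one non-trivial class, and the state with no particles of type $B$ is a boundary equilibrium. Thus $\lambda_N\asymp N^{1-k}$ and $\gamma_N\asymp N^{-k}$.

\subsection{A fractional exponent}
\begin{proposition}
For the collisions \eqref{e:456}, we have $\theta=7/5$.
\end{proposition}
\begin{proof}
Write $(t,x,y,v)=(z_0,z_4,z_5,z_6)$, so that $p_1=xv-y^2$ and $p_2=tv^2-x^3$. The only points of $\cZ$ with a zero coordinate are $[0:0:0:1]$, where $I$ is smooth, and $[1:0:0:0]$. By Lemma~\ref{lem:smooth}(a), we may set $t=1$ and consider balls of radius $\eps$ around points $\xi=(x_0,y_0,v_0)$ near the origin. Put $h=\max(|x_0|,|y_0|,|v_0|)$. We show that $s=12/5$.

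\emph{Lower bound.} Take $\xi=(h,0,0)$, $\eps=h^{5/4}$ and
\[
 f=y^4-x^5=x^2p_2-(xv+y^2)p_1 .
\]
Then $|f|\le Ch^5$ on the ball. Evaluating any division at $\xi$ gives $a_2(\xi)=h^2$. So the loss is at least $ch^{-3}=c\eps^{-12/5}$.

\emph{Upper bound.} Let $f$ be a holomorphic combination of $p_1,p_2$ with $|f|\le1$ on the ball, and let $A$ be a large constant. Suppose first that $h\le A\eps$. Homogenize the polynomials $\eps^{-2}p_i(\xi+\eps w)$ in degrees $2$ and $3$. They lie in a compact family of coprime pairs, whose members at $\eps=0$ are translates of $(xv-y^2,tv^2)$. All these pairs generate ideals with the same Hilbert function. So their multiplication maps in degree $D$ have constant rank, and hence uniformly bounded right inverses on their images. Lemma~\ref{lem:local} then gives a division with loss $C\eps^{-2}$.

Now let $h\ge A\eps$, and fix a small $c>0$, with $A$ large in terms of $c$. If $|p_i(\xi)|\ge ch^2$ for some $i$, divide by $p_i$, with loss $Ch^{-2}$. Otherwise $|x_0|=h$. We then use the uniformly bi-Lipschitz coordinates $(x,y,v')$, where $v'=v-y^2/x=p_1/x$. If $|v'(\xi)|\ge c\eps$, divide by $p_1$, with loss $C/(h\eps)$. In the remaining case, on a smaller polydisc,
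\[
 f=av'+b(x,y)\,g,\qquad g=\frac{y^4-x^5}{x^2}=p_2-\Bigl(v+\frac{y^2}x\Bigr)v',\qquad|a|\le C/\eps,
\]
where $bg$ is the restriction of $f$ to $v'=0$. By \eqref{e:one}, $|b|\le Ch^2/G$, where
\[
 G=\max\bigl(\eps^4,\ \eps|y_0|^3,\ |y_0^4-x_0^5|\bigr).
\]
We claim that $G\ge ch^2\eps^{12/5}$. If $\eps\ge h^{5/4}$, the first entry suffices. If $\eps\le h^{5/4}$, use the second entry when $|y_0|^4\ge h^5/2$, and the third otherwise. Thus $|b|\le C\eps^{-12/5}$. The coefficient of $p_2$ in $f$ is $b$. The coefficient of $p_1$ is $(a-b(v+y^2/x))/x$, which is $O(\eps^{-2}+|b|)$. All losses are therefore at most $C\eps^{-12/5}$.
\end{proof}

\subsection{Complex singularities}
Consider the moves $2A\rightleftharpoons2B$ and $A+2C\rightleftharpoons B+2C$. Here
\[
 I=(z_A-z_B)\cdot(z_A+z_B,\ z_C^2).
\]
This ideal is smooth at every point of $\cZ$ with non-negative coordinates, that is, at the points given by the equilibria of \eqref{e:ode}. It is not smooth at $[1:-1:0]$, so $\theta\ge1$. The slow observable is the parity of $n_A$ when $n_C=2$, which changes at rate $O(1/N)$. Thus the complex points in Definition~\ref{def:s} cannot be omitted.

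\subsection{Chemical reaction networks}
Consider a mass-action network in an integer volume $V$ that conserves a positive linear form and has a detailed balance equilibrium $(c_x)$. The reactions need not preserve the number of molecules. Add a solvent species $0$ to the shorter side of each reaction, and complete the system with solvent to $N=bV$ particles. For given positive initial concentrations, choose the integer $b$ so large that $n_0\ge N/2$ on all classes under consideration. Put
\[
 U(\mu)=h(\mu_0)-\sum_{x\ne0}\mu_x\log(c_x/b),
\]
where $h$ is smooth, $h''(r)\ge-1/r$ on $(0,1]$, and $h(r)=r-r\log r$ for $r\ge1/2$. Then Assumption~\ref{ass} holds. By Stirling's formula, $W_N$ is comparable on these classes to a multiple of the Poisson weight $\prod_{x\ne0}(Vc_x)^{n_x}/n_x!$. The rates \eqref{e:rates} are comparable to the mass-action rates, and the equilibria correspond. Hence Theorem~\ref{thm:B} holds for the chemical master equation, with $V$ in place of $N$.

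\end{document}
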